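# Charge Localization and Work Reliability in Collective Quantum Batteries without Resolved Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frequency-selective reservoirs can localize the charge of an interacting collective-spin battery and make its accumulated work reliable. The existing theory requires neighboring Dicke transitions to be resolved, which for $N$ spins costs a charging time of order $N^2$ and limits the power to order $1/N$. We show that resolution is unnecessary. For continuous pump and loss spectra, with no secular or Markov approximation during a contact, we prove that a localized charge is prepared from the empty battery in a time of order $\ln N$. A one-body collective pulse then extracts extensive work in cycles whose duration is independent of $N$. We derive the single-cycle work variance $V_1$ and the long-time variance $D_W$, taking the number of cycles to infinity before $N$. Within an explicit class of spectra, and at matched mean work, contact time and source energy, the attainable variances fill the region $0<D_W<V_1$. The ordering of single-cycle and long-time fluctuations can therefore be reversed by arbitrarily large factors.

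## I. Introduction

A quantum battery is useful when it stores a large amount of energy, recovers that energy quickly after a discharge, and delivers predictable work [1,2]. Dissipative charging addresses these requirements by making a charged state an attractor of the dynamics [3]. In repeated operation, the same dynamics determine how one work output affects the next.

Collective spins allow this attractor to be selected through the reservoir spectrum. An interaction makes the Dicke transition frequency depend on the excitation number, so a structured reservoir can favor a chosen part of the ladder [4]. The analogous combination of Kerr nonlinearity and frequency-dependent gain or loss produces number squeezing in optics [5,6]. Incomplete relaxation also correlates successive work outputs, and these correlations can stabilize cyclic engines [7]. They have been studied for equally spaced [8] and anharmonic [9] Dicke ladders using Markovian rate equations.

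Xu and de Moraes Neto combined these ideas in a battery [10]. They related charge localization to the slope of the pump-to-loss ratio. For twenty spins, they also found numerically two reservoirs with equal mean work whose single-cycle variances have ratio $4.86$, while their long-time variances have ratio $0.541$. Their reversal uses an ideal exchange of two distant Dicke levels, and it did not occur for the collective pulse they tested. Their model also keeps all escape rates below the spacing of neighboring transition frequencies. With an extensive interaction, this forces a charging time of order at least $N^2$. They left open the unresolved regime and its combination with a finite-duration collective controller under a common energy and time budget.

General error bounds for nonsecular master equations do not reach extensive power. They require the total dissipation rate to be small compared with the inverse reservoir memory time [11–13], whereas extensive power requires a total rate proportional to $N$. Mean-field methods do allow such rates, and are well developed for open collective systems [14–17]. However, estimates at fixed time do not determine $D_W$, which involves infinitely many cycles at finite $N$.

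Here we solve the unresolved problem in the large-$N$ limit. We use the expansion about a classical trajectory introduced by Hepp and Lieb [14,15], in a form that holds uniformly over Dicke states and retains the reservoir memory. We then prove a logarithmic mixing time for the cycle, which controls the infinite sum of work covariances. Table I compares the results with Ref. [10].

**Table I.** Spectrally selective charging with an extensive interaction.

| | Resolved transitions [10] | This work |
|---|---|---|
| Charging time from the empty state | at least of order $N^2$ | $\Theta(\ln N)$ |
| Sustained power | $O(1/N)$ | $\Theta(N)$ |
| Stroke that shows the reversal | ideal two-level exchange | one-body pulse |
| Variance reversal | numerical, finite factors | proved, unbounded factors |

## II. Collective battery and operating protocol

### A. Battery and reservoirs

With $\hbar=1$, the battery Hamiltonian is that of Ref. [10],

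$$H_B=\omega J_z+\frac{\chi}{N}J_z^2,\qquad \omega>\chi>0 .$$

We work in the symmetric sector, with Dicke states $|k\rangle$, $k=0,\dots,N$, and write

$$z=\frac kN-\frac12,\qquad \rho^2(z)=\frac14-z^2,\qquad \Omega(z)=\omega+2\chi z .$$

The points $z=\pm1/2$ are called the poles.

During a charging contact of duration $\tau$, the battery couples to loss modes $a_\nu$ and pump modes $b_\nu$:

$$
\begin{aligned}
H&=H_B+\int d\nu\,\nu\,(a_\nu^\dagger a_\nu-b_\nu^\dagger b_\nu)+\frac{J_+B+J_-B^\dagger}{\sqrt N},\\
B&=\sqrt{\frac{\varepsilon}{2\pi}}\int d\nu\,\Big[\sqrt{s_-(\nu)}\,a_\nu+\sqrt{s_+(\nu)}\,b_\nu^\dagger\Big].
\end{aligned}\tag{1}
$$

The pump modes have laboratory frequency $\omega_d-\nu$ and are coupled through a classical drive at $\omega_d$. Equation (1) is written in the frame that removes this time dependence. Each pump quantum draws energy $\omega_d$ from the drive, which defines the source energy per contact.

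The spectra $s_\pm\ge0$ are smooth, independent of $N$, and compactly supported in $(0,\omega_d)$, with $s_+\not\equiv0$. The golden rule applied to Eq. (1) gives the rate model of Ref. [10] with $S_\pm=\varepsilon s_\pm/N$. Its largest escape rate is $\Gamma_{\max}\sim\varepsilon N$, so resolving the spacing $2\chi/N$ requires $\varepsilon=O(N^{-2})$. We instead keep $\varepsilon$ fixed as $N\to\infty$.

Each contact begins with fresh reservoirs in their vacuum. The Hamiltonian conserves $J_z+N_a-N_b$, where $N_a$ and $N_b$ count the reservoir quanta. A contact therefore maps Dicke states to mixtures of Dicke states. It defines an exact stochastic matrix, although the evolution within the contact has memory.

### B. Work extraction and repeated operation

The extraction stroke is the collective flip $k\mapsto N-k$. The interaction energy is unchanged by the flip, so the two-point-measurement work is

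$$w=\omega(2k-N)=2\omega Nz .\tag{2}$$

The flip can be performed while the interaction remains on. For a fixed duration $t_{\rm w}$, apply

$$H_B+h\,[\sin\theta(t)J_x+\cos\theta(t)J_z],\tag{3}$$

where $\theta$ is smooth, equals $0$ near $t=0$, and equals $\pi$ near $t=t_{\rm w}$. Take $h=\omega N^\alpha$ with any $\alpha>0$. Appendix E proves that the probability of missing the level $N-k$ is smaller than every inverse power of $N$, uniformly in $k$. All results below hold for both the ideal flip and this pulse.

In the stationary cycle, we define

$$\mu=\langle w\rangle,\qquad V_1=\operatorname{Var}(w),\qquad D_W=\lim_{M\to\infty}\frac1M\operatorname{Var}\sum_{n=1}^Mw_n .$$

The limit $M\to\infty$ is always taken at fixed $N$.

## III. Charging kinetics without resolved transitions

### A. A single contact

The classical counterpart of Eq. (1), with $m$ representing $J_-/N$, is

$$
\begin{aligned}
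\dot z&=2\operatorname{Im}(\bar m\beta),\qquad \dot m=-i\Omega(z)m+2iz\beta,\\
\beta(t)&=i\varepsilon\int_0^tK(t-s)m(s)\,ds+\xi(t),\\
K(t)&=\int\frac{d\nu}{2\pi}\,[s_+(\nu)-s_-(\nu)]\,e^{-i\nu t}.
\end{aligned}\tag{4}
$$

These equations preserve $|m|^2=\rho^2(z)$. The function $\xi$ is a probe field.

For $\xi=0$, let $F(z)$ be the final polarization reached from initial polarization $z$. It does not depend on the initial phase of $m$. Define the linear response $R$ by $\delta z(\tau)=\int_0^\tau R(t)\xi(t)\,dt+{\rm c.c.}$, and set

$$\sigma^2(z)=\varepsilon\int\frac{d\nu}{2\pi}\,[s_+(\nu)+s_-(\nu)]\left|\int_0^\tau R(t)e^{-i\nu t}dt\right|^2 .\tag{5}$$

For every fixed $\varepsilon$ and $\tau$, the outcome $z'$ of the quantum contact satisfies

$$
\begin{aligned}
\mathbb E z'&=F(z)+O(N^{-1}),\\
\mathbb E[z'-F(z)]^2&=\sigma^2(z)/N+O(N^{-3/2}),\\
\mathbb E[z'-F(z)]^4&=O(N^{-2}).
\end{aligned}\tag{6}
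$$

The errors are uniform over all initial Dicke states, including the poles (Appendix A).

### B. Repeated contacts

Let $z_n$ be the polarization at the end of contact $n$. The corresponding classical map is $\Phi(z)=F(z)$ without extraction and $\Phi(z)=F(-z)$ with extraction. We call the protocol *stable* if two conditions hold:

1. Both poles repel: $F'(\pm1/2)>1$.
2. The map $\Phi$ has a fixed point $z_*\in(-1/2,1/2)$ that attracts this whole interval, with slope $\kappa=\Phi'(z_*)$ satisfying $|\kappa|<1$.

Let $\sigma_*^2$ be Eq. (5) evaluated at the start of the periodic contact, which is $z_*$ without extraction and $-z_*$ with extraction.

For every stable protocol and all large $N$, the quantum process has a unique stationary law $\pi$. From any initial level,

$$\|\operatorname{law}(z_n)-\pi\|_{\rm TV}\le Ce^{-cn/\ln N},\tag{7}$$

with $C,c>0$ independent of $N$. In the stationary state, as $N\to\infty$,

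$$
\langle z\rangle\to z_*,\qquad
N\operatorname{Var}z\to\frac{\sigma_*^2}{1-\kappa^2},\qquad
N\sum_{n\in\mathbb Z}\operatorname{Cov}(z_0,z_n)\to\frac{\sigma_*^2}{(1-\kappa)^2}.\tag{8}
$$

Appendix B proves these statements at any coupling strength. It also shows that the empty battery needs at least $c\ln N$ contacts to approach $\pi$, so the order in Eq. (7) is sharp.

### C. Dependence on the spectra

The functions $F$ and $\sigma$ become explicit when $\varepsilon$ is small. Evaluating the spectra at $\Omega(z)$, define

$$v(z)=\rho^2(s_+-s_-),\qquad \gamma(z)=\rho^2(s_++s_-).$$

Set $\tau=T/\varepsilon$, and let $\bar z(t)$ solve $d\bar z/dt=v(\bar z)$ with $\bar z(0)=z$. Appendix C proves

$$
\begin{aligned}
F(z)&=\bar z(T)+O(\varepsilon),\\
\sigma^2(z)&=\int_0^T\gamma(\bar z(t))\,\Lambda(t)^2\,dt+O(\varepsilon),\qquad
\Lambda(t)=\exp\int_t^Tv'(\bar z(t'))\,dt' .
\end{aligned}\tag{9}
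$$

The first estimate holds in $C^1[-1/2,1/2]$, and the second holds uniformly away from the poles.

The required smallness of $\varepsilon$ does not depend on $N$. Physically, the reservoir must follow the precession frequency of the collective spin, which changes at a rate of order $\varepsilon$. It need not distinguish the order-$\varepsilon N$ individual transitions that occur per unit time.

## IV. Spectral shaping of stationary charge

Suppose that $s_+-s_-$ has exactly one zero in the band $[\omega-\chi,\omega+\chi]$. Assume that it is a simple zero at an interior frequency $\Omega_s=\Omega(z_s)$, with pumping dominant below it. For any fixed $T$ and small $\varepsilon$, repeated charging without extraction is then stable (Appendix D).

At this fixed point, Eq. (9) gives $\kappa=e^{v'(z_s)T}$ and $\sigma_*^2=\gamma(z_s)(1-\kappa^2)/(2|v'(z_s)|)$, up to $O(\varepsilon)$. With $r=s_+/s_-$, Eq. (8) becomes

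$$\lim_{N\to\infty}\frac{\operatorname{Var}k}{N}=\frac{1}{2\chi\,|\partial_\Omega\ln r(\Omega_s)|}+O(\varepsilon).\tag{10}$$

The leading term is the localization law of Ref. [10]. It is now obtained from the Hamiltonian, and the state is reached in time $\Theta(\ln N)$. A steep crossing makes the variance an arbitrarily small fraction of the binomial value $N\rho^2(z_s)$.

Ordering the levels by their distance from the mean shows that the passive energy within the symmetric sector is $O(\sqrt N)$. All of the stored energy is therefore sector ergotropy, to leading order.

## V. Extracted work and long-time reliability

### A. Extensive output in a size-independent time

For any stable protocol with extraction, let $\lambda=F'(-z_*)=-\kappa$. Equations (2) and (8) give

$$
\frac{\mu}{N}\to2\omega z_*,\qquad
\frac{V_1}{N}\to\frac{4\omega^2\sigma_*^2}{1-\lambda^2},\qquad
\frac{D_W}{N}\to\frac{4\omega^2\sigma_*^2}{(1+\lambda)^2}.\tag{11}
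$$

We call a pair of spectra *admissible* if it satisfies the assumptions of Sec. IV and, in addition,

$$z_s>0,\qquad v(-z)>v(z)\quad\text{for }0<z<z_s .\tag{12}$$

An example is a softened-cutoff pump acting against a loss that is flat across the band, with the crossing above $\omega$.

For admissible spectra, any fixed $T>0$, and sufficiently small $\varepsilon$, the cycle is stable (Appendix D). To leading order in $\varepsilon$, its fixed point is the unique $z_*\in(0,z_s)$ with

$$T=\int_{-z_*}^{z_*}\frac{dz}{v(z)} .\tag{13}$$

Write $v_i=v(-z_*)$, $v_f=v(z_*)$, and $\mathcal I=\int_{-z_*}^{z_*}\gamma\,v^{-3}dz$. Since $\Lambda(t)=v_f/v(\bar z(t))$, we have $\lambda=v_f/v_i$ and $\sigma_*^2=v_f^2\mathcal I$ to leading order. Hence

$$
\begin{aligned}
\lim_{N\to\infty}\frac{V_1}{N\omega^2}&=\frac{4\mathcal I}{v_f^{-2}-v_i^{-2}}+O(\varepsilon),\\
\lim_{N\to\infty}\frac{D_W}{N\omega^2}&=\frac{4\mathcal I}{(v_f^{-1}+v_i^{-1})^2}+O(\varepsilon).
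\end{aligned}\tag{14}
$$

The variance ratio is thus $D_W/V_1=(v_i-v_f)/(v_i+v_f)$ to leading order. An unusually large charge becomes an unusually small charge after the flip. When $v_f$ is close to $v_i$, that deficit survives the next contact, and successive work errors nearly cancel.

The source energy per cycle obeys

$$\lim_{N\to\infty}\frac{E_{\rm src}}{N\omega_d}=\int_{-z_*}^{z_*}\frac{\rho^2s_+}{v}\,dz+O(\varepsilon).\tag{15}$$

The cycle time $\tau+t_{\rm w}$ is independent of $N$. Both the power and the precision per unit time, $\mu^2/[D_W(\tau+t_{\rm w})]$, are therefore $\Theta(N)$. With resolved transitions, each upward jump supplies at most $\omega+\chi$, so the power under any extraction stroke is at most $(\omega+\chi)\Gamma_{\max}=O(1/N)$.

The order of the contact time cannot be improved at this coupling scale. Equation (A1) gives $|\Delta\langle z\rangle|\le\varepsilon\|K\|_\infty\tau^2/4+O(N^{-1/2})$, which excludes extensive work per cycle if $\tau\to0$.

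### B. Attainable fluctuations under a common budget

The variances in Eq. (14) depend on the pump at the two endpoint frequencies separately. The duration and source energy depend only on integrals over the traversed band. This difference determines the full range of attainable fluctuations.

Fix any admissible reference spectra and any $T>0$. Choose numbers $0<D<V$ and a tolerance $\delta>0$. There is another admissible pump with the following properties, for each sufficiently small $\varepsilon$ and all sufficiently large $N$:

- It uses the same loss spectrum, contact time and extraction stroke as the reference.
- Its mean work, source energy and upward-rate capacity are within a factor $1\pm\delta$ of the reference values. As in Ref. [10], the capacity is the sum of the upward golden-rule rates, here asymptotically $\varepsilon N^2\int_{-1/2}^{1/2}\rho^2s_+\,dz$.
- Its variances satisfy

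$$\left|\frac{V_1}{N\omega^2}-V\right|<\delta,\qquad\left|\frac{D_W}{N\omega^2}-D\right|<\delta .\tag{16}$$

Appendix D gives the construction. Conversely, Eqs. (12) and (14) imply $0<D_W<V_1$ for every admissible pair in this regime. The closure of the attainable set is therefore exactly the wedge $0\le D\le V$.

For example, take $(V,D)=(2,1)$ and $(2Q,1/Q)$ with any $Q>1$. To any chosen accuracy, the second protocol has $Q$ times the single-cycle variance and $1/Q$ times the long-time variance of the first, under the same budgets. Taking $V$ small instead makes both variances arbitrarily small multiples of $N\omega^2$.

## VI. Discussion and conclusions

Spectral control of a Dicke battery does not require resolved transitions. At a fixed collective coupling, the charge localizes in logarithmic time and a one-body pulse delivers extensive power. The reversal found in Ref. [10] occurs for this collective controller and can be made arbitrarily large. Within the admissible class, $D_W<V_1$ is the only constraint linking the two variances at fixed mean output, time and source energy.

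The results are asymptotic in $N$ and assume that the reservoirs are renewed between contacts. Extreme variance ratios use narrow spectral features, which require a smaller $\varepsilon$. The common contact time therefore depends on the target in Eq. (16), although not on $N$. The pulse amplitude grows as an arbitrarily small power of $N$.

The source energy excludes the cost of renewing the reservoirs and operating the controller. It also excludes the interaction energy exchanged when a contact is switched off, which is a fraction $O(\varepsilon)$ of the work. Finally, we have not treated local dephasing, and the finite operating window reported in Ref. [10] remains a separate limitation.

## Appendix A: Operator expansion of a contact

In Appendices A and B, constants may depend on the spectra, $\varepsilon$ and $\tau$, but not on $N$ or the initial level.

*Exact equations.* Let $\hat z=J_z/N$, $\hat m=J_-/N$, and $\hat\beta=B/\sqrt N$, all in the Heisenberg picture. Integrating the linear reservoir equations gives

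$$
\begin{aligned}
\dot{\hat z}&=-i(\hat m^\dagger\hat\beta-\hat m\hat\beta^\dagger),\\
\dot{\hat m}&=-i\omega\hat m-i\chi(\hat z\hat m+\hat m\hat z)+2i\hat z\hat\beta,\\
\hat\beta(t)&=i\varepsilon\int_0^tK(t-s)\hat m(s)\,ds+N^{-1/2}\hat\xi(t),
\end{aligned}\tag{A1}
$$

where $\hat\xi$ is the freely evolved operator $B$. The full field commutes with the spin at equal times, so we place it on the right in the adjoint equation as well. These identities hold on vectors with finitely many reservoir quanta, where the Dyson series converges at each fixed $N$.

Let $P_n$ project onto at most $n$ reservoir quanta, with no restriction on the battery, and write $\|X\|_n=\|XP_n\|$. The components of $Y=(\hat z,\hat m,\hat m^\dagger)$ have norm at most one. The free field and its adjoint have $\|\cdot\|_n$ norm at most $C\sqrt{n+1}$.

*Approximate solutions.* Rotational symmetry about the $z$ axis gives the unforced classical solution the form $z(t)=Z(t;z_0)$, $m(t)=m_0u(t;z_0)$. Its linear response has the form

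$$\delta z(t)=\int_0^t\bar m_0\,r_1\,\xi(s)\,ds+{\rm c.c.},\qquad
\delta m(t)=\int_0^t\big[r_2\,\xi(s)+m_0^2\,r_3\,\bar\xi(s)\big]ds,$$

with kernels $r_j(t,s;z_0)$. Substitution in Eq. (4) gives equations for $Z$, $u$ and $r_j$ that involve $m_0$ only through $|m_0|^2=1/4-z_0^2$. All these functions are therefore smooth in $z_0$ up to the poles. Differentiating $\rho^2(F(z_0))=\rho^2(z_0)|u(\tau;z_0)|^2$ gives

$$F'(\pm\tfrac12)=|u(\tau;\pm\tfrac12)|^2 .\tag{A2}$$

Define $Y^{(0)}$ and $Y^{(1)}$ by replacing $z_0,m_0,\xi$ with $\hat z(0),\hat m(0),\hat\xi$ in the solution and its linear response. Write $\hat z_0,\hat m_0$ for these initial operators. For smooth $f$, the operators

$$[\hat m_0,f(\hat z_0)],\qquad[\hat m_0,\hat m_0^\dagger],\qquad\hat m_0^\dagger\hat m_0-\rho^2(\hat z_0)$$

have norm $O(1/N)$. Consequently, $Y^{(0)}$ solves Eq. (A1) with residual $O(N^{-1/2})$, and $\tilde Y=Y^{(0)}+N^{-1/2}Y^{(1)}$ solves it with residual $O(1/N)$, in every $\|\cdot\|_n$.

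*Error bounds.* Every nonlinear spin term in Eq. (A1) is a product $Y_a(t)Y_b(s)$ with $s\le t$, possibly integrated against a bounded kernel. Use

$$Y_aY_b-Y_a^{(0)}Y_b^{(0)}=Y_a\,(Y_b-Y_b^{(0)})+(Y_a-Y_a^{(0)})\,Y_b^{(0)} .$$

The factor $Y_a$ is bounded, and $Y_b^{(0)}$ is bounded and commutes with $P_n$. The free-field terms are $O(N^{-1/2})$. Gronwall's inequality gives $\|Y-Y^{(0)}\|_n\le C_nN^{-1/2}$.

Next put $\Delta=Y-\tilde Y$ and use

$$Y_aY_b-\tilde Y_a\tilde Y_b=Y_a\Delta_b+\Delta_aY_b^{(0)}+N^{-1/2}\Delta_aY_b^{(1)} .$$

The operator $Y^{(1)}$ adds at most one quantum. The last term is therefore bounded by $C_nN^{-1/2}\|\Delta_a\|_{n+1}=O(1/N)$, using the first estimate. The same bound applies to $N^{-1/2}\Delta_a\hat\xi$ and $N^{-1/2}\Delta_a\hat\xi^\dagger$. A second application of Gronwall's inequality gives

$$\|Y-Y^{(0)}-N^{-1/2}Y^{(1)}\|_n\le C_n/N,\qquad0\le t\le\tau .\tag{A3}$$

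*Moments and Gaussian limit.* Let $\psi=|k\rangle\otimes|{\rm vac}\rangle$ have polarization $z$. Set

$$X=\sqrt N\,[\hat z(\tau)-F(z)],\qquad
X_1=\hat m_0^\dagger\int_0^\tau r_1(\tau,s;z)\hat\xi(s)\,ds+{\rm h.c.},$$

and $\phi_n=X_1^n\psi$. The vector $\phi_n$ has at most $n$ quanta, involves only levels within $n$ of $k$, and satisfies $\|\phi_n\|\le C^n\sqrt{n!}$. Equation (A3) implies

$$X\phi_n=\phi_{n+1}+O_n(N^{-1/2}).\tag{A4}$$

Since $\langle\psi,\phi_1\rangle=0$ and $\|\phi_1\|^2=\sigma^2(z)+O(1/N)$, the first two lines of Eq. (6) follow. The bound $\|X\|\le\sqrt N$ gives $X^2\psi=X\phi_1+O(1)=O(1)$, which proves the third.

Iterating $e^{isX}\phi=\phi+i\int_0^se^{is'X}X\phi\,ds'$ with Eq. (A4) gives

$$\Big|\langle\psi,e^{isX}\psi\rangle-\sum_{j<n}\frac{(is)^j}{j!}\langle\psi,\phi_j\rangle\Big|\le\frac{(C|s|)^n}{\sqrt{n!}}+O_{n,s}(N^{-1/2}).$$

By Wick's theorem, $\langle\psi,\phi_j\rangle$ is the $j$th moment of a centered Gaussian of variance $\sigma^2(z)$, up to $O_j(1/N)$. Taking $N\to\infty$ and then $n\to\infty$ shows that $X$ is asymptotically Gaussian.

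The variance is positive for interior $z$. Indeed, $R(\tau)=-i\bar m(\tau)$, and $R(t)$ cannot vanish identically whenever $F(z)$ is also interior. Its Fourier transform is then a nonzero entire function, which cannot vanish throughout the support of $s_+$. We use this fact only at the periodic point, where both $z$ and $F(z)$ are interior.

*Estimates near the poles.* Define $y=N\rho^2(z)+1/2$, the eigenvalue of $(J_x^2+J_y^2)/N$. Its value $y'$ after the contact satisfies

$$\mathbb Ey'=\tfrac N2\big(\|\hat m(\tau)\psi\|^2+\|\hat m^\dagger(\tau)\psi\|^2\big).$$

Projecting Eq. (A3) onto the reservoir vacuum removes $Y^{(1)}$. This gives $\sqrt{\mathbb Ey'}\ge|u(\tau;z)|\sqrt y-CN^{-1/2}$. The first-order estimate gives $\sqrt{\mathbb Ey'}\le C\sqrt y$, since $y\ge1/2$.

Moreover, $y$ is 1-Lipschitz as a function of $k$, and $\|\phi_1\|^2\le Cy/N$. Thus $\operatorname{Var}y'\le N\|X\psi\|^2\le Cy$. Together,

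$$\big(|u(\tau;z)|^2-CN^{-1/2}\big)\,y\le\mathbb Ey'\le Cy,\qquad\operatorname{Var}y'\le Cy .\tag{A5}$$

*Overlap of neighboring outputs.* A Gaussian limit alone does not exclude invariant sublattices of levels. We therefore prove smoothness under a unit shift, as in the approach to local limit theorems of Ref. [18].

Fix $z$ such that $z$ and $F(z)$ are interior. The classical pump amplitude at frequency $\nu$ is proportional to $\sqrt{s_+(\nu)}\int_0^\tau e^{i\nu t}m(t)\,dt$. The integral is a nonzero entire function, so some normalized pump wave packet $b$ has nonzero amplitude at time $\tau$.

Let $W=N^{-1/2}\hat m^\dagger(\tau)b^\dagger(\tau)$. The operator $N^{-1/2}b^\dagger(\tau)$ is a convolution of $\hat m$ plus $N^{-1/2}$ times a free field. Equation (A3) therefore gives

$$W\psi=c_W\psi+O(N^{-1/2}),\qquad W^\dagger\psi=\bar c_W\psi+O(N^{-1/2}),$$

with $|c_W|$ bounded below for initial polarizations near $z$. Since $W$ raises the final excitation number $\hat k'$ by one, $f(\hat k')W=Wf(\hat k'+1)$. Taking expectations for $|f|\le1$ shows that the output probabilities satisfy

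$$\sum_l|p_{l+1}-p_l|\le CN^{-1/2}.$$

Interpolate these probabilities as a step density on the scale of $X$. The densities are tight and have uniformly bounded variation, so they are precompact in $L^1$. Their weak Gaussian limit is therefore also an $L^1$ limit.

It follows, by passing to subsequences, that two initial states within $L/\sqrt N$ of $z$ have output laws with overlap at least $c_L>0$ for all large $N$. Here $L$ is any fixed constant.

## Appendix B: Mixing and the sum of covariances

The argument combines a drift estimate with an overlap condition [19].

*Escape from the poles.* By stability and Eqs. (A2) and (A5), there is a fixed symmetric neighborhood $\mathcal E$ of the poles on which $\bar y:=\mathbb Ey'\ge(1+c)y$ for large $N$. The flip leaves both $y$ and $\mathcal E$ unchanged.

For $A>0$, the inequality $\ln t\ge1-1/t$ gives

$$\mathbb E\ln\frac{y'+A}{y+A}\ge\frac{\bar y-y-A^{-1}\operatorname{Var}y'}{\bar y+A}\ge\frac{(c-C/A)\,y}{\bar y+A}.$$

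Take $A=2C/c$. The right side is then bounded below by a positive constant, because $y\ge1/2$ and $\bar y\le Cy$. The range of $\ln(y+A)$ has length $O(\ln N)$. Optional stopping therefore bounds the expected exit time from $\mathcal E$ by $C\ln N$.

*Approach to the fixed point.* Choose an interval $I$ centered at $z_*$ on which $|\Phi'|\le q<1$. Attraction is uniform on compact sets, so a fixed iterate of $\Phi$ maps the complement of $\mathcal E$ into the inner half of $I$.

By the fourth-moment bound in Eq. (6), the chain follows these finitely many steps into $I$ except with probability $O(N^{-2})$. It subsequently leaves $I$ with probability $O(N^{-2})$ per step.

Let $x_n=z_n-z_*$, and let $\mathbf 1_n$ indicate that the chain has stayed in $I$ since entering it. Then

$$\|x_{n+1}\mathbf 1_{n+1}\|_{L^4}\le q\,\|x_n\mathbf 1_n\|_{L^4}+CN^{-1/2}.\tag{B1}$$

Hence there are a constant $L$ and a deterministic $n_1=O(\ln N)$ such that $|x_{n_1}|\le L/\sqrt N$ with probability at least $1/2$, from every initial level.

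By the overlap estimate of Appendix A, any two laws after $n_1+1$ steps overlap by at least $c_L/4$. Their total-variation distance contracts by a fixed factor in each such block. This proves uniqueness of $\pi$ and Eq. (7).

*Stationary moments.* Run the stationary chain for $C\ln^2N$ steps. Repeating the exit estimate shows that it leaves $\mathcal E$ during the first half except with probability $O(N^{-2})$. The probability of a subsequent failure to enter or remain in $I$ is $O(N^{-2}\ln^2N)$. Equation (B1) then gives

$$\langle x^4\rangle=O(N^{-2}\ln^2N).$$

Write

$$x_{n+1}=\kappa x_n+\zeta_n+e_n,\qquad\zeta_n=z_{n+1}-\mathbb E(z_{n+1}\mid z_n).$$

Equation (6) and Taylor's theorem give $|e_n|\le C(x_n^2+1/N)$, so $\|e_n\|_{L^2}=O(N^{-1}\ln N)$. The martingale differences $\zeta_n$ are orthogonal and have variance $\sigma_*^2/N+O(N^{-3/2}\ln N)$.

In stationarity, $x_n=\sum_{j\ge1}\kappa^{j-1}(\zeta_{n-j}+e_{n-j})$. Therefore $\langle x\rangle=O(N^{-1}\ln N)$ and, uniformly in $n$,

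$$\operatorname{Cov}(z_0,z_n)=\frac{\sigma_*^2\,\kappa^{|n|}}{N(1-\kappa^2)}+O(N^{-3/2}\ln N).\tag{B2}$$

Sum Eq. (B2) over $|n|\le C\ln^2N$. The accumulated error is $O(N^{-3/2}\ln^3N)$. For large enough $C$, Eq. (7) bounds the remaining covariances in total by $O(N^{-2})$. This proves Eq. (8).

Finally, Eq. (A5) gives $\mathbb Ey_n\le C^n/2$ for the initially empty battery. Under $\pi$, the value of $y$ is proportional to $N$ with probability tending to one. Markov's inequality therefore excludes convergence in fewer than $c\ln N$ contacts.

## Appendix C: Small collective coupling

Here $\tau=T/\varepsilon$, and constants are independent of $\varepsilon$. The kernel $K$ decays faster than every power. We write $O_1(\varepsilon)$ for a function whose $L^1(0,\tau)$ norm is $O(\varepsilon)$.

*Trajectory.* With $\eta=\beta/(im)$, Eq. (4) becomes

$$
\begin{aligned}
\dot z&=2\rho^2\operatorname{Re}\eta,\qquad
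\eta(t)=\varepsilon\int_0^tK(s)E(t,s)\,ds+f(t),\\
E(t,s)&=\frac{m(t-s)}{m(t)}=\exp\int_{t-s}^t[i\Omega(z)+2z\eta]\,dt',
\end{aligned}\tag{C1}
$$

where $f=\xi/(im)$. For $f=0$, these equations extend to the poles on replacing $m$ by $u$.

Take $f=0$. As long as $|\eta|\le2\varepsilon\|K\|_1$, we have $|E|\le e^{2\varepsilon\|K\|_1s}\le e^{2\|K\|_1T}$. Dominated convergence then improves the bound to $|\eta|\le\varepsilon[\|K\|_1+o(1)]$. The assumed bound therefore persists throughout the contact for small $\varepsilon$. It follows that

$$|E(t,s)-e^{i\Omega(z(t))s}|\le C\varepsilon(s+s^2).\tag{C2}$$

Define $\Sigma(\Omega)=\int_0^\infty K(s)e^{i\Omega s}ds$, so that $2\operatorname{Re}\Sigma=s_+-s_-$. Equations (C1) and (C2) give

$$\eta=\varepsilon\Sigma(\Omega(z))+O_1(\varepsilon),\qquad\dot z=\varepsilon v(z)+O_1(\varepsilon).$$

Gronwall's inequality yields $z(t)=\bar z(\varepsilon t)+O(\varepsilon)$.

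*Linear response.* The variations satisfy

$$
\begin{aligned}
\delta\dot z&=-4z\operatorname{Re}\eta\;\delta z+2\rho^2\operatorname{Re}\delta\eta,\\
\delta\eta-f&=2\varepsilon\int_0^tds\,K(s)E(t,s)\int_{t-s}^t\big[(i\chi+\eta)\,\delta z+z\,\delta\eta\big]dt'.
\end{aligned}\tag{C3}
$$

Consider either a unit change of the initial polarization or an impulse $f=f_0\,\delta(t-t_0)$ with $|f_0|=1$. Integrating the second equation and absorbing its last term gives

$$\int_0^t|\delta\eta-f|\le C\varepsilon\Big(1+\int_0^t|\delta z|\Big).$$

By Gronwall's inequality, the supremum and total variation of $\delta z$ are bounded, as is $\|\delta\eta-f\|_{L^1}$.

Each of the following changes in the second line of Eq. (C3) now costs $O_1(\varepsilon)$:

- dropping the terms $\eta\,\delta z$ and $z\,\delta\eta$;
- replacing $\delta z(t')$ by $\delta z(t)$, using its bounded variation;
- replacing $E$ by $e^{i\Omega(z(t))s}$, using Eq. (C2);
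- extending the $s$ integral to infinity.

Thus $\delta\eta-f=2\varepsilon\chi\Sigma'(\Omega)\,\delta z+O_1(\varepsilon)$, and

$$\delta\dot z=\varepsilon v'(z)\,\delta z+2\rho^2\operatorname{Re}f+O_1(\varepsilon).$$

The initial variation gives $F'=\Lambda(0)+O(\varepsilon)$, including at the poles. For interior initial data, the impulse gives

$$R(t)=-i\bar m(t)\Lambda(\varepsilon t)+O(\varepsilon).$$

*Noise and source energy.* The error in $R$ has $L^2$ norm $O(\sqrt\varepsilon)$. By Plancherel's theorem, it changes $\sigma$ in Eq. (5) by $O(\varepsilon)$.

For the leading term $R_0=-i\bar m\Lambda$, write Eq. (5) as

$$\varepsilon\iint R_0(t)\bar R_0(t')K_+(t-t')\,dt\,dt',$$

where $K_+$ is defined like $K$ with $s_++s_-$. Equation (C2) gives

$$R_0(t)\bar R_0(t-s)=\rho^2\Lambda^2e^{i\Omega s}+O\big(\varepsilon(|s|+s^2)\big).$$

Integration over $s$ produces $\rho^2\Lambda^2(s_++s_-)$, and the endpoint corrections contribute $O(\varepsilon)$ in total. This proves Eq. (9).

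Solving for $b_\nu(\tau)$ and applying Eq. (A3) also gives

$$\frac{\langle N_b\rangle}{N}=\varepsilon\int\frac{d\nu}{2\pi}\,s_+(\nu)\left|\int_0^\tau\bar m(t)e^{-i\nu t}dt\right|^2+O(N^{-1/2}).$$

The same calculation evaluates this as $\int_0^T\rho^2s_+\,dt+O(\varepsilon)$, proving Eq. (15). The final interaction energy per spin tends to $2\operatorname{Re}(\bar m\beta)=O(\varepsilon)$.

## Appendix D: Stability and construction of the pump

*Stability.* Let $F_0$ be the time-$T$ flow of $v$. Under the assumptions of Sec. IV, $v'(\pm1/2)>0$ and $v'(z_s)<0$, and $z_s$ attracts every interior point. Thus $F_0$ satisfies both stability conditions without extraction.

With extraction, $\Phi_0(z)=F_0(-z)$ is strictly decreasing. Its unique fixed point is given by Eq. (13), and its slope there is $-v_f/v_i\in(-1,0)$.

It remains to exclude interior orbits of period two. For $z_s\le c<1/2$, the second iterate $\Phi_0^2$ maps $[-c,c]$ into $(-c,c)$. Any such orbit $\{z_1,z_2\}$ must therefore lie in $(-z_s,z_s)$.

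Set $G(z)=\int_0^zdz'/v(z')$. The orbit satisfies

$$G(z_2)-G(-z_1)=T=G(z_1)-G(-z_2).$$

By Eq. (12), $G(z)+G(-z)$ is strictly increasing in $|z|$. Hence $|z_1|=|z_2|$. The possibility $z_2=-z_1$ would give $T=0$, so $z_1=z_2$.

The increasing map $\Phi_0^2$ thus has a single interior fixed point. That point is locally attracting, and hence attracts the whole open interval.

Stability survives a small $C^1$ perturbation of $F_0$ that fixes the poles. Fixed neighborhoods of the poles remain repelling, a neighborhood of the fixed point remains contracting, and a fixed iterate maps the remaining compact set into that neighborhood. Equation (9) therefore gives stability for small $\varepsilon$, with $O(\varepsilon)$ changes in the fixed point and slope.

*Construction.* Let $z_*$ and $\mathcal I$ belong to the reference protocol. Given $0<D<V$, set

$$\tilde\lambda=\frac{V-D}{V+D},\qquad
\tilde v_f=\frac{1+\tilde\lambda}{2}\sqrt{\frac D{\mathcal I}},\qquad
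\tilde v_i=\frac{\tilde v_f}{\tilde\lambda}.\tag{D1}$$

These values make the leading terms of Eq. (14) equal to $V$ and $D$.

Choose an even smooth function $0\le\varphi\le1$, supported in windows of width $\ell$ around $\pm z_*$, with $\varphi(\pm z_*)=1$. Replace $v$ by

$$
\tilde v=\begin{cases}(1-\varphi)v+\varphi\,\tilde v_i,&z<0,\\(1-\varphi)v+\varphi\,\tilde v_f,&z\ge0.\end{cases}
$$

For small $\ell$, the windows lie inside $(-z_s,z_s)$ and exclude the origin. Since $\tilde v_i>\tilde v_f>0$, admissibility is preserved. In the windows, $\tilde v$ is bounded above and below by positive constants independent of $\ell$. The integral in Eq. (13) therefore changes by $O(\ell)$.

Restore that integral exactly by multiplying $\tilde v$ by $1+\vartheta\varphi_0$, where $\varphi_0\ge0$ is a fixed even bump near the origin and $\vartheta=O(\ell)$. This also preserves admissibility.

Define the new pump by $\tilde s_+=s_-+\tilde v/\rho^2$ in the modified regions, and leave it unchanged elsewhere. It is smooth and nonnegative. It has the same $T$ and $z_*$ as the reference. Its value of $\mathcal I$, its capacity integral and its integral in Eq. (15) differ by $O(\ell)$.

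Choosing first $\ell$ small, then $\varepsilon$ small, and then $N$ large proves Eq. (16) together with the stated matching conditions.

## Appendix E: Finite-duration collective flip

We use a superadiabatic expansion, in the spirit of many-body adiabatic theorems [20]. In the frame defined by $e^{-i\theta(t)J_y}$, Eq. (3) becomes

$$\tilde H=hJ_z+H_1(t),\qquad H_1=e^{i\theta J_y}H_Be^{-i\theta J_y}-\dot\theta J_y .$$

Near both endpoints, $H_1$ is constant and commutes with $J_z$.

Let $\mathfrak L$ consist of operators equal to $N$ times a noncommutative polynomial in $J_z/N$ and $J_\pm/N$, with smooth time-dependent coefficients independent of $N$. Each element has norm $O(N)$. The class contains $H_1$ and is closed under commutators and time derivatives. Every monomial $M$ satisfies $[J_z,M]=nM$ for an integer $n$.

Fix $p\ge1$ and put $A=\sum_{j=1}^ph^{-j}A_j$. Expand

$$H_A=e^{iA}\tilde He^{-iA}+i(\partial_te^{iA})e^{-iA}$$

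as a formal series in $1/h$. The coefficient of $h^{1-j}$ is $i[A_j,J_z]$ plus an element of $\mathfrak L$ determined by the preceding $A$'s. We can therefore choose a Hermitian $A_j\in\mathfrak L$ that cancels all monomials with $n\ne0$. By induction, each $A_j$ vanishes near the endpoints.

Let $\mathcal J(t)$ be the Taylor polynomial of $e^{-iA}J_ze^{iA}$ through order $h^{-p}$. By construction, all terms of $\partial_t\mathcal J+i[\tilde H,\mathcal J]$ below order $h^{-p}$ vanish. The remainder is $h^{-p}$ times an element of $\mathfrak L$.

Since $\mathcal J=J_z$ at both endpoints, integration and return to the laboratory frame give

$$\|U^\dagger J_zU+J_z\|\le C_pNh^{-p},$$

where $U$ is the pulse propagator. If the pulse takes $k$ to $l$, it follows that

$$\Pr(l\ne N-k)\le\mathbb E(l+k-N)^2\le C_p^2N^2h^{-2p}.$$

For $h=\omega N^\alpha$, this is smaller than every inverse power of $N$.

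Such a perturbation preserves the moment, drift and overlap estimates used in Appendix B. The actual work differs from Eq. (2) by at most $O(N)$, and only with this small probability. Equation (7) then shows that its contribution to $\mu$, $V_1$ and $D_W$ is negligible.
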